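\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

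\begin{document}
\title[Spikes and clusters for fractional Schr\"odinger equations]{Spikes and clusters for fractional Schr\"odinger equations in $\R^{N}$ under Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$
\e^{2s}(-\Delta)^{s}u+V(x)u=f(u)\quad\mbox{in }\R^{N},
$$
where $s\in(0,1)$, $N>2s$, $\inf V>0$, and $f$ is a continuous nonlinearity of Berestycki--Lions type. For small $\e$ we construct solutions concentrating at any isolated critical point of $V$ with a nontrivial critical group and, more generally, at critical sets where the homology of the sublevels of $V$ changes. If the change occurs in positive degree, any number of peaks can be made to cluster there. Neither the critical points nor the ground states of the limit equation are assumed nondegenerate. For Morse potentials and mildly regular $f$, we determine exactly which points, and which numbers of peaks at each point, can occur.
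\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the positive solutions, for small $\e>0$, of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}u+V(x)u=f(u)\quad\mbox{in }\R^{N},
\end{equation}
where $s\in(0,1)$ and $N>2s$. The potential $V$ is always continuous with $\inf V>0$. Writing $2^{*}=\frac{2N}{N-2s}$, we assume that
\begin{itemize}
\item[$(f1)$] $f\in C([0,\infty),\R)$;
\item[$(f2)$] $f(t)/t\to0$ as $t\to0^{+}$;
\item[$(f3)$] $f(t)/t^{2^{*}-1}\to0$ as $t\to\infty$.
\end{itemize}
We extend $f$ by zero to $(-\infty,0)$ and put
$$
F(t)=\int_{0}^{t}f,\qquad \lambda^{*}=\sup_{t>0}\frac{2F(t)}{t^{2}}\in[0,\infty].
$$
Then $0<\lambda<\lambda^{*}$ is the Berestycki--Lions condition \cite{BL} for the limit equation
\begin{equation}\label{Plim}
(-\Delta)^{s}U+\lambda U=f(U)\quad\mbox{in }\R^{N}.
\end{equation}
Some statements also use the following regularity condition:
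\begin{itemize}
\item[$(R)$] either $s\geq\frac12$, or $f$ is locally H\"older continuous with an exponent larger than $1-2s$.
\end{itemize}
The operator $(-\Delta)^{s}$ is the Fourier multiplier with symbol $|\xi|^{2s}$, and \eqref{P} describes the standing waves of Laskin's fractional Schr\"odinger equation \cite{L}. By a solution we mean a weak solution $u\in H^{s}(\R^{N})$ with $\int Vu^{2}<\infty$.

For $s=1$ the subject goes back to Floer and Weinstein \cite{FW}. Del Pino and Felmer treated potential wells \cite{DF1} and critical points of minimax type \cite{DF2}. Kang and Wei \cite{KW} showed that arbitrarily many peaks can cluster at a local maximum of $V$, and that this is impossible at a nondegenerate minimum. Clusters were also found near topologically nontrivial sets of minima \cite{DLY} and at nondegenerate saddle points \cite{DR}. Under Berestycki--Lions conditions, wells were handled by Byeon and Jeanjean \cite{BJ}, while minimax critical points and clusters at maxima were handled by Byeon and Tanaka \cite{BT1,BT2}. See also \cite{CT,DPR,Z}.

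For $s<1$ and $f(t)=t^{p}$, D\'avila, del Pino and Wei \cite{DDW} obtained peaks at stable critical points and clusters at local maxima. Their reduction rests on the nondegeneracy theorem of \cite{FLS}. Clusters were studied further by Alarc\'on, Ritorto and Silva (see the account in \cite{MW}), and necessary conditions for concentration appear in \cite{FMV}. For more general $f$, Alves and Miyagaki \cite{AM} and Ambrosio \cite{A} constructed one-peak solutions in a potential well. The main theorem of \cite{A} requires $f\in C^{1}$ and either the Ambrosetti--Rabinowitz condition, or the existence of $\lim_{t\to\infty}f(t)/t$ together with a weak monotonicity of $\frac12f(t)t-F(t)$. Under Berestycki--Lions conditions, Seok \cite{S} placed one peak in each of several wells, and Cingolani and Gallo \cite{CG} proved a multiplicity result in a well. Critical growth is considered in \cite{G,JLZ}. All these results for general $f$ concern local minima of $V$.

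Our aim is to remove this restriction, and to allow several peaks at the same point. We fix a field of coefficients for singular homology. For a bounded open set $\Lambda\subset\R^{N}$ let $\Lambda^{b}=\{x\in\Lambda:V(x)<b\}$. We consider pairs $(\Lambda,\lambda)$ of two kinds. The first is the usual well.
\begin{itemize}
\item[$(V1)$] $\lambda=\inf_{\Lambda}V<\min_{\partial\Lambda}V$, and either $(R)$ holds or $V$ is $C^{1}$ near $\overline\Lambda$. We put $K=\{x\in\Lambda:V(x)=\lambda\}$.
\item[$(V2)$] $V$ is $C^{1}$ near $\overline\Lambda$, and:
\begin{itemize}
\item[(a)] there is an integer $q\geq0$, called the degree, such that every neighborhood of $\lambda$ contains numbers $a<b$ with $H_{q}(\Lambda^{b},\Lambda^{a})\neq0$;
\item[(b)] near each $x\in\partial\Lambda$ with $V(x)=\lambda$, the set $\Lambda$ is a $C^{1}$ domain, and $\nabla V(x)\neq-\mu\,\mathbf n(x)$ for all $\mu\geq0$, where $\mathbf n$ is the outer normal;
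\item[(c)] the set of critical values of $V|_{\Lambda}$ has empty interior.
\end{itemize}
We put $K=\{x\in\Lambda:V(x)=\lambda,\ \nabla V(x)=0\}$.
\end{itemize}
Condition (b) is a weak form of the boundary condition of \cite{DF2}. Condition (c) holds if $V$ has finitely many critical values in $\Lambda$ or, by Sard's theorem, if $V\in C^{N}(\Lambda)$. Every isolated critical point $x_{0}$ with critical group $C_{q}(V,x_{0})\neq0$ gives such a pair, with $K=\{x_{0}\}$. Condition (a) also holds at local maxima, with $q=N$, and at mountain passes, with $q=1$, whether or not they are isolated. See Remark \ref{examples}.

Let $\e_{n}\to0$. We say that solutions $u_{n}$ of \eqref{P} with $\e=\e_{n}$ \emph{have peaks at} $x^{n}_{1},\dots,x^{n}_{k}$, with profiles $w_{1},\dots,w_{k}\in H^{s}(\R^{N})\setminus\{0\}$, if
$$
\frac{|x_{i}^{n}-x_{j}^{n}|}{\e_{n}}\to\infty\quad(i\neq j),\qquad
\Bigl\|u_{n}(\e_{n}\,\cdot)-\sum_{j=1}^{k}w_{j}\Bigl(\cdot-\frac{x_{j}^{n}}{\e_{n}}\Bigr)\Bigr\|_{H^{s}}\to0 .
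$$

Our main result is the following.

\begin{thm}\label{T1}
Assume $(f1)$--$(f3)$. Let $(\Lambda_{j},\lambda_{j})$, $j=1,\dots,k$, be pairs satisfying $(V1)$ or $(V2)$, with $\lambda_{j}<\lambda^{*}$ and associated sets $K_{j}$. Suppose that any two pairs either coincide or have $\overline\Lambda_{i}\cap\overline\Lambda_{j}=\emptyset$, and that every repeated pair satisfies $(V2)$ with a degree $q\geq1$.

Then for all small $\e>0$ there are a positive continuous solution $u_{\e}$ of \eqref{P} and points $x_{1}^{\e},\dots,x_{k}^{\e}$ such that:
\begin{enumerate}
\item $\dist(x_{j}^{\e},K_{j})\to0$ as $\e\to0$;
\item every sequence $\e_{n}\to0$ has a subsequence along which $u_{\e_{n}}$ has peaks at $x_{1}^{\e_{n}},\dots,x_{k}^{\e_{n}}$, the $j$-th profile being a ground state of \eqref{Plim} with $\lambda=\lambda_{j}$ (see Section \ref{S3});
\item with $C$ independent of $\e$,
$$
u_{\e}(x)\leq C\sum_{j=1}^{k}\frac{\e^{N+2s}}{\e^{N+2s}+|x-x_{j}^{\e}|^{N+2s}}\quad\mbox{for all }x\in\R^{N}.
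$$
If $V$ is bounded, the reverse inequality holds with another positive constant.
\end{enumerate}
\end{thm}

By (2) and (3), every global maximum point of $u_{\e}$ lies within $O(\e)$ of some $x_{j}^{\e}$. The hypotheses of \cite{A} imply $(R)$ and $\inf_{\Lambda}V<\lambda^{*}$. Hence \cite[Theorem 1.1]{A} is contained in the case $k=1$ under $(V1)$. Under $(V2)$ no regularity of $f$ beyond continuity is needed, for any $s$.

The next theorem is a converse.

\begin{thm}\label{T2}
Assume $(f1)$--$(f3)$ and $(R)$. Let $u_{n}$ be solutions with peaks at $x_{j}^{n}\to\bar x_{j}$, $j=1,\dots,k$, and let $V$ be $C^{1}$ near each $\bar x_{j}$.
\begin{enumerate}
\item For every $j$ we have $\nabla V(\bar x_{j})=0$ and $V(\bar x_{j})<\lambda^{*}$.
\item Suppose that $\bar x_{i}=\bar x_{j}=\bar x$ with $i\neq j$, that $V$ is $C^{2}$ near $\bar x$, and that $D^{2}V(\bar x)$ is invertible. Then $\bar x$ is not a local minimum of $V$, and there are $c,C>0$ such that, for large $n$,
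$$
|x_{i}^{n}-x_{j}^{n}|\geq c\,\e_{n}^{\frac{N+2s}{N+2s+2}},\qquad |x_{j}^{n}-\bar x|\leq C\e_{n}^{\frac{N+2s}{N+2s+2}}.
$$
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
Assume $(f1)$--$(f3)$ and $(R)$, and let $V\in C^{2}(\R^{N})$ be a Morse function. Let $p_{1},\dots,p_{l}$ be distinct points and $k_{1},\dots,k_{l}$ positive integers. There is a sequence of positive solutions with $k_{1}+\dots+k_{l}$ peaks, of which $k_{i}$ converge to $p_{i}$, if and only if for every $i$
$$
\nabla V(p_{i})=0,\qquad V(p_{i})<\lambda^{*},\qquad k_{i}=1\ \mbox{ whenever $p_{i}$ is a local minimum.}
$$
In that case such solutions exist for all small $\e$.
\end{cor}

To our knowledge, concentration at maxima and saddle points under Berestycki--Lions conditions is new for $s<1$, even with one peak. Clusters at general degenerate saddle points seem to be new even for $f(t)=t^{p}$. Some topological hypothesis is necessary (Remark \ref{sharp}). We do not treat critical growth or multiplicity, and we do not know whether $(R)$ can be removed where it is used.

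The proof follows the local variational approach of \cite{BJ,BT1,BT2}: we deform the energy near sums of translated ground states. The gradient alone does not confine the deformation, because it is small at a ground state placed at a regular point of $V$. We therefore add a diffeomorphism of $\R^{N}$ as a second variable. This extends the device of adding a dilation \cite{HIT} or a translation \cite{CT}. The new derivative detects at once the size of $\nabla V$, a failure of the Pohozaev identity, and the attraction between peaks. At distance $L$ the interaction energy has order $L^{-N-2s}$, whereas cutting off the tails costs only $L^{-N-4s}$. We can thus work with disjointly supported bumps and never differentiate $f$. Finally, a dimension count shows that the product of several copies of a homology class of maximal, positive degree remains nontrivial modulo collisions. This produces the clusters.

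Section \ref{S2} contains the functional setting and the decay and force estimates. Section \ref{S3} treats the limit equations, and Section \ref{S4} compactness. Section \ref{S5} is topological. The theorems are proved in Sections \ref{S6} and \ref{S7}.

\section{Preliminaries and functional setting}\label{S2}

\subsection{Fractional Sobolev spaces and known results}
Fix $0<V_{0}<\inf V$. With $d\mu=c_{N,s}|x-z|^{-N-2s}dx\,dz$ and the appropriate constant $c_{N,s}>0$, put
$$
\E(u,v)=\iint(u(x)-u(z))(v(x)-v(z))\,d\mu,\qquad [u]^{2}=\E(u,u)=\|(-\Delta)^{s/2}u\|_{2}^{2}.
$$
We give $H^{s}=H^{s}(\R^{N})$ the norm $\|u\|^{2}=[u]^{2}+V_{0}\|u\|_{2}^{2}$. Recall that $\|u\|_{2^{*}}\leq C[u]$ and that $H^{s}$ embeds compactly in $L^{2}_{loc}$; see \cite{DPV}. We also use the following facts.

\begin{lem}\label{known}
\begin{enumerate}
\item[(i)] \cite{FQT} If $(u_{n})$ is bounded in $H^{s}$ and $\sup_{x}\|u_{n}\|_{L^{2}(B_{1}(x))}\to0$, then $u_{n}\to0$ in $L^{p}$ for $2<p<2^{*}$.
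\item[(ii)] \cite[Appendix C]{FLS} For $m>0$, the kernel $\cK_{m}$ of $((-\Delta)^{s}+m)^{-1}$ is positive and radially decreasing. It belongs to $L^{p}$ for $1\leq p<\frac{N}{N-2s}$ and is comparable to $|x|^{-N-2s}$ for $|x|\geq1$.
\item[(iii)] \cite[Section 2]{RS} Let $u\in L^{\infty}(\R^{N})$ solve $(-\Delta)^{s}u=g$ in an open set $G$. If $g\in L^{\infty}_{loc}(G)$, then $u\in C^{\beta}_{loc}(G)$ for $\beta<2s$. If $u,g\in C^{\alpha}_{loc}(G)$ with $0<\alpha<1$, then $u\in C^{\beta}_{loc}(G)$ for $\beta<\alpha+2s$.
\item[(iv)] \cite{DQ} If $u\in H^{s}\setminus\{0\}$ is continuous and nonnegative, and $(-\Delta)^{s}u+Cu\geq0$ weakly in a ball, then $u>0$ in that ball.
\end{enumerate}
\end{lem}

By $(f1)$--$(f3)$, for every $\eta>0$,
\begin{equation}\label{growth}
|f(t)|\leq\eta|t|+C_{\eta}|t|^{2^{*}-1},\qquad |f(t)|\leq C_{\eta}|t|+\eta|t|^{2^{*}-1}.
\end{equation}
The second bound shows that if $(u_{n})$ is bounded in $L^{2^{*}}$ and converges in $L^{2}(G)$, then $F(u_{n})$ and $f(u_{n})u_{n}$ converge in $L^{1}(G)$. Using the first, we fix $\Phi(t)=\frac{V_{0}}{4}t^{2}+C_{1}|t|^{2^{*}}$ such that $|tf(t')|\leq\Phi(t)$ whenever $|t'|\leq|t|$.

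For a bounded Lipschitz function $\chi$, expanding the integrands gives the localization formula
\begin{equation}\label{IMS}
[\chi u]^{2}=\E(u,\chi^{2}u)+\iint u(x)u(z)(\chi(x)-\chi(z))^{2}\,d\mu .
\end{equation}
If $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/R$, then
\begin{equation}\label{cut}
\sup_{x}\int\frac{(\chi(x)-\chi(z))^{2}}{|x-z|^{N+2s}}\,dz\leq CR^{-2s},
\end{equation}
so the last term of \eqref{IMS} is at most $CR^{-2s}\|u\|_{2}^{2}$ in absolute value. Throughout, $\zeta(t)$ equals $1$ for $t\leq1$, $\cos\frac{\pi(t-1)}{2}$ for $1\leq t\leq2$, and $0$ for $t\geq2$.

\subsection{Functions with several bumps}
For a continuous function $a\geq V_{0}$, consider
\begin{equation}\label{Pa}
(-\Delta)^{s}u+a(x)u=f(u)\quad\mbox{in }\R^{N}.
\end{equation}
Its solutions are the critical points of the $C^{1}$ functional
$$
I_{a}(u)=\frac12[u]^{2}+\frac12\int au^{2}-\int F(u)
$$
on $\{u\in H^{s}:\int au^{2}<\infty\}$.

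Fix $k\geq1$ and a compact set $\cS\subset H^{s}\setminus\{0\}$. For $y=(y_{1},\dots,y_{l})\in(\R^{N})^{l}$ with $l\leq k$, let $\sep y=\min_{i\neq j}|y_{i}-y_{j}|$, with $\sep y=\infty$ if $l=1$. For a set $\cA$ of indices let $D_{R}^{\cA}=\bigcup_{j\in\cA}B_{R}(y_{j})$; we omit $\cA$ when it contains all indices. Put
$$
\cN(y)=\Bigl\{u\in H^{s}:\Bigl\|u-\sum_{j}U_{j}(\cdot-y_{j})\Bigr\|\leq\rho_{0}\ \mbox{ for some }U_{j}\in\cS\Bigr\},
$$
where $\rho_{0}$ is given by the next lemma.

\begin{lem}\label{bumps}
There are $\rho_{0},\tau_{0},C>0$ and $R_{0}>1$, independent of $y$ and $a$, such that the following holds for $u\in\cN(y)$ with $\sep y\geq10R_{0}$.
\begin{enumerate}
\item[(i)] The quantity $\|u\|_{L^{2}(B_{1}(x))}$ is at most $\tau_{0}$ for $x\notin D_{R_{0}}$, and at least $2\tau_{0}$ at some point of each $B_{R_{0}}(y_{j})$.
\item[(ii)] If $\chi$ is bounded, Lipschitz and zero in $D_{R_{0}}$, then $\int\chi^{2}\Phi(u)\leq\frac12\|\chi u\|^{2}$.
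\item[(iii)] If $u$ solves \eqref{Pa}, then $u$ is continuous and
$$
0<u(x)\leq C\sum_{j}(1+|x-y_{j}|)^{-N-2s}.
$$
If $a$ is bounded, the reverse inequality holds with a positive constant depending also on $\sup a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $3\tau_{0}=\min_{U\in\cS}\max_{x}\|U\|_{L^{2}(B_{1}(x))}$. For $\rho_{0}\leq1$ the sets $\cN(y)$ are uniformly bounded in $H^{s}$. Given $\rho_{0}$, choose $R_{0}$ so that every $U\in\cS$ has $L^{2}$ and $L^{2^{*}}$ norms at most $\rho_{0}$ outside $B_{R_{0}-1}$. Then
\begin{equation}\label{tail}
\|u\|_{L^{2}(\R^{N}\setminus D_{R_{0}-1})}+\|u\|_{L^{2^{*}}(\R^{N}\setminus D_{R_{0}-1})}+\|u-U_{j}(\cdot-y_{j})\|_{L^{2}(B_{R_{0}+1}(y_{j}))}\leq C_{0}\rho_{0},
\end{equation}
with $C_{0}$ independent of $\rho_{0}$. For small $\rho_{0}$ this gives (i). It also gives (ii), because $\int\chi^{2}|u|^{2^{*}}\leq(C_{0}\rho_{0})^{2^{*}-2}\|\chi u\|_{2^{*}}^{2}$.

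Let $u$ solve \eqref{Pa}. Testing with $\min\{u,0\}$ shows that $u\geq0$. For $\beta,T>0$ write $t_{T}=\min\{t,T\}$ and $w=uu_{T}^{\beta}$. The Cauchy--Schwarz inequality gives
$$
(tt_{T}^{\beta}-rr_{T}^{\beta})^{2}\leq(1+\beta)^{2}(t-r)(tt_{T}^{2\beta}-rr_{T}^{2\beta})\qquad(t,r\geq0).
$$
Hence, testing with $uu_{T}^{2\beta}$ and using \eqref{growth},
$$
\|w\|_{2^{*}}^{2}\leq C(1+\beta)^{2}\bigl(C_{\eta}\|w\|_{2}^{2}+\eta\|u\|_{2^{*}}^{2^{*}-2}\|w\|_{2^{*}}^{2}\bigr).
$$
Taking $\eta$ small and letting $T\to\infty$, we bound $\|u\|_{2^{*}(1+\beta)}$ in terms of $\|u\|_{2(1+\beta)}$. Thus $u$ is uniformly bounded in each $L^{p}$ with $2\leq p<\infty$.

Let $h(t)=(f(t)-V_{0}t/2)_{+}$ for $t\geq0$, which vanishes on some interval $[0,t_{0}]$, and let $\cK=\cK_{V_{0}/2}$. We have $(-\Delta)^{s}u+\frac{V_{0}}{2}u\leq h(u)$, so $u\leq\cK*h(u)$ by the weak maximum principle. Fix a finite $p>\max\{2,\frac{N}{2s}\}$. Since $\cK\in L^{p'}$, we get $\|u\|_{\infty}\leq C$, and therefore $|f(u)|\leq Cu$. Continuity and positivity follow from Lemma \ref{known}. By \eqref{tail} and interpolation,
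$$
u\leq C\,\cK*u\leq C\,\cK*\mathbf 1_{D_{R_{0}}}+C\rho_{0}^{2/p},
$$
with $C$ independent of $\rho_{0}$. Take $\rho_{0}$ so small that the last term is at most $t_{0}/2$. Then $u\leq t_{0}$ outside $D_{R_{1}}$ for a uniform $R_{1}$. Hence $u\leq C\,\cK*\mathbf 1_{D_{R_{1}}}$, which is the upper bound. By (i) and the $L^{\infty}$ bound,
\begin{equation}\label{mass}
\int_{B_{R_{0}+1}(y_{j})}u\geq c>0 .
\end{equation}
If $a$ is bounded, then $(-\Delta)^{s}u+mu\geq u$ for large $m$. So $u\geq\cK_{m}*u$, and \eqref{mass} gives the lower bound.
\end{proof}

Taking $\cS=\{u\}$, we see that every nonzero solution of \eqref{Pa} is positive, continuous and $O(|x|^{-N-2s})$ at infinity.

\subsection{Domain variations}
For a $C^{1}$ vector field $\xi$ with $\|D\xi\|_{\infty}<1$, let $T_{\xi}u=u\circ(\mathrm{id}+\xi)^{-1}$. Suppose that $a$ is $C^{1}$ in an open set $G$, and let $X\in C^{1}_{c}(G,\R^{N})$. After a change of variables we can differentiate under the integral sign, and we find
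$$
\E_{X}(u,v):=\frac{d}{dt}\Big|_{t=0}\E(T_{tX}u,T_{tX}v)=\iint(u(x)-u(z))(v(x)-v(z))\,k_{X}\,d\mu,
$$
where
$$
k_{X}(x,z)=\dive X(x)+\dive X(z)-(N+2s)\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^{2}} .
$$
Note that $|k_{X}|\leq C\|DX\|_{\infty}$. In the same way,
\begin{equation}\label{defP}
P_{a}(u,X):=\frac{d}{dt}\Big|_{t=0}I_{a}(T_{tX}u)=\frac12\E_{X}(u,u)+\int\Bigl(\frac a2u^{2}-F(u)\Bigr)\dive X+\frac12\int(\nabla a\cdot X)u^{2}.
\end{equation}
We call $u$ \emph{stationary in $G$} if $P_{a}(u,X)=0$ for all $X\in C^{\infty}_{c}(G,\R^{N})$, and hence for all $X\in C^{1}_{c}(G,\R^{N})$.

\begin{lem}\label{stat}
If $(R)$ holds and $a\in C^{1}(G)$, then every solution of \eqref{Pa} is stationary in $G$.
\end{lem}

\begin{proof}
Let $X$ be smooth, and let $\chi\in C_{c}^{\infty}(G)$ equal $1$ near $\supp X$. We have
$$
(-\Delta)^{s}(\chi u)=\chi(f(u)-au)+u(-\Delta)^{s}\chi-2c_{N,s}\int\frac{(\chi(\cdot)-\chi(z))(u(\cdot)-u(z))}{|\cdot-z|^{N+2s}}\,dz .
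$$
By \eqref{cut} the right-hand side is in $L^{2}$, so $\chi u\in H^{2s}$. We claim that $\chi u\in H^{1}$. This is clear if $s\geq\frac12$. Otherwise let $\gamma\in(1-2s,1)$ be a H\"older exponent of $f$. Lemma \ref{known}(iii) improves a local H\"older exponent $\beta<1$ of $u$ in $G$ to any exponent below $\gamma\beta+2s$. Since $2s/(1-\gamma)>1$, finitely many steps give $u\in C^{1}(G)$.

Put $h_{t}=T_{tX}u-u=T_{tX}(\chi u)-\chi u$. These functions are supported in $\supp X$, satisfy $\|h_{t}\|_{2}=O(t)$, and tend to zero both uniformly and in $H^{2s}$. Hence $[h_{t}]^{2}\leq\|h_{t}\|_{2}\|(-\Delta)^{s}h_{t}\|_{2}=o(t)$. Since $I_{a}'(u)h_{t}=0$ and $f$ is continuous,
$$
I_{a}(u+h_{t})-I_{a}(u)=\frac12[h_{t}]^{2}+\frac12\int ah_{t}^{2}-\int\bigl(F(u+h_{t})-F(u)-f(u)h_{t}\bigr)=o(t).
$$
Thus $P_{a}(u,X)=0$.
\end{proof}

The next lemma says that the bumps attract each other, so that only the potential can hold them apart.

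\begin{lem}\label{force}
Given $M>0$, there are $L_{1}\geq10R_{0}$ and $c,C>0$ with the following property. Let $u\in\cN(y)$, with $\sep y\geq L_{1}$, solve \eqref{Pa}. Suppose that $u$ is stationary in an open set $G$ in which $a$ is $C^{1}$ and $a\leq M$.
\begin{enumerate}
\item[(i)] Let $\cA\neq\emptyset$, $R\geq L_{1}$ and $D_{6R}^{\cA}\subset G$, and suppose that $|y_{i}-y_{j}|\geq12R$ for $i\in\cA$, $j\notin\cA$. Then for every unit vector $e$ there is $p\in D_{6R}^{\cA}$ with $\partial_{e}a(p)\leq CR^{-N-2s-1}$.
\item[(ii)] Let $\cB$ contain at least two indices, and let $d$ be the diameter of $\{y_{j}\}_{j\in\cB}$. Suppose that $D_{d}^{\cB}\subset G$ and that $|y_{i}-y_{j}|\geq L_{1}d$ for $i\in\cB$, $j\notin\cB$. Then every orthonormal basis contains a vector $e$ for which there are $p,p'\in D_{d}^{\cB}$ with
$$
e\cdot(p-p')\geq cd,\qquad \partial_{e}a(p)\leq-cd^{-N-2s-1},\qquad\partial_{e}a(p')\geq cd^{-N-2s-1}.
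$$
\end{enumerate}
In particular, if $a$ is constant and $G=\R^{N}$, then $y$ consists of a single point.
\end{lem}

\begin{proof}
Let $\cA$ be as in (i), but assume only that $R\geq R_{0}+1$. Take $\chi\in C_{c}^{\infty}(D_{6R}^{\cA},[0,1])$ with $\chi=1$ in $D_{5R}^{\cA}$ and $|\nabla\chi|\leq C/R$, and let $X=\chi e$. Write $u=v_{1}+v_{2}+w$, where
$$
v_{1}=\zeta\Bigl(\min_{j\in\cA}\frac{|\cdot-y_{j}|}{R}\Bigr)u,\qquad v_{2}=\zeta\Bigl(\min_{j\notin\cA}\frac{|\cdot-y_{j}|}{R}\Bigr)u,
$$
and $v_{2}=0$ if $\cA$ contains all indices. By Lemma \ref{bumps}, $\|u\|_{1}\leq C$, and outside $D_{R}$ we have $u\leq CR^{-N-2s}$ and $\int_{\R^{N}\setminus D_{R}}u^{2}\leq CR^{-N-4s}$.

Now $w=\psi u$ for a cut-off $\psi$ that vanishes in $D_{R}$, and the equation gives $\E(u,\psi^{2}u)\leq C\int\psi^{2}u^{2}$. In the last integral of \eqref{IMS}, written for $\psi$, only pairs with at least one point outside $D_{R}$ contribute. So \eqref{cut} yields
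\begin{equation}\label{wsmall}
\iint u(x)u(z)(\psi(x)-\psi(z))^{2}d\mu\leq CR^{-N-4s},\qquad [w]^{2}\leq CR^{-N-4s}.
\end{equation}
Hence $|\E_{X}(w,w)|\leq CR^{-N-4s-1}$.

Next use a cut-off to split $w=w'+w''$, with $w'=0$ outside $D_{4R}^{\cA}$ and $w''=0$ in $D_{3R}^{\cA}$. For small $t$, the operator $T_{tX}$ acts on $v_{1}$ and $w'$ as the same translation, so $\E_{X}(v_{1},w')=0$. The supports of $v_{1}$ and $w''$ are at distance at least $R$, so
$$
|\E_{X}(v_{1},w'')|=2\Bigl|\iint v_{1}(x)w''(z)k_{X}\,d\mu\Bigr|\leq CR^{-1-2s}\|u\|_{1}\|w\|_{\infty}\leq CR^{-N-4s-1}.
$$
The same argument applies to $\E_{X}(v_{2},w)$, and it also shows that $\E_{X}(v_{i},v_{i})=0$. The second term of \eqref{defP} is $O(R^{-N-4s-1})$, since $\dive X=0$ in $D_{R}$. Therefore $P_{a}(u,X)=0$ becomes
\begin{equation}\label{balance}
\int\chi u^{2}\,\partial_{e}a=-4(N+2s)\iint v_{1}(x)v_{2}(z)\frac{e\cdot(x-z)}{|x-z|^{2}}\,d\mu+O(R^{-N-4s-1}).
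\end{equation}
The right-hand side is $O(R^{-N-2s-1})$, and $c\leq\int\chi u^{2}\leq C$. This proves (i).

For (ii), some vector $e$ of the basis is such that the numbers $e\cdot y_{j}$, $j\in\cB$, span an interval of length at least $d/\sqrt N$. Put $R=d/(13k\sqrt N)$. Then $\cB$ splits into nonempty sets $\cA,\cA'$ with $e\cdot(y_{i}-y_{j})\geq13R$ for $i\in\cA$, $j\in\cA'$. In the double integral of \eqref{balance}, consider first $z\in D_{2R}^{\cA'}$. There $e\cdot(x-z)\geq9R$ and $|x-z|\leq2d$, so by \eqref{mass} this part is at least $cd^{-N-2s-1}$. The remaining part is $O((L_{1}d)^{-N-2s-1})$. Since $d\geq L_{1}$, for large $L_{1}$ we obtain $\int\chi u^{2}\partial_{e}a\leq-cd^{-N-2s-1}$. This gives $p\in D_{6R}^{\cA}$. Replacing $(\cA,e)$ by $(\cA',-e)$ gives $p'\in D_{6R}^{\cA'}$, and $e\cdot(p-p')\geq R$.
\end{proof}

\section{Limit equations}\label{S3}

The results of this section are essentially known \cite{BL,BKS}. We give proofs because $f$ is only continuous.

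Let $0<\lambda<\lambda^{*}$ and $G_{\lambda}(t)=F(t)-\lambda t^{2}/2$. By \eqref{growth},
\begin{equation}\label{G}
G_{\lambda}(t)\leq-\frac\lambda4t^{2}+C|t|^{2^{*}}.
\end{equation}
Hence the supremum $\Gamma_{\lambda}$ of the dilation invariant quotient $[u]^{-2^{*}}\int G_{\lambda}(u)$ over $H^{s}\setminus\{0\}$ is finite. It is positive: take $u=t_{1}\zeta(|x|-R)$ with $G_{\lambda}(t_{1})>0$ and $R$ large. It is convex, hence continuous, in $\lambda$. Define $A_{\lambda}$ by $2^{*}\Gamma_{\lambda}A_{\lambda}^{2^{*}/2-1}=1$, and put $m(\lambda)=\frac sNA_{\lambda}$. We have the sharp inequality
\begin{equation}\label{sharpineq}
2^{*}\int G_{\lambda}(u)\leq A_{\lambda}\bigl([u]^{2}/A_{\lambda}\bigr)^{2^{*}/2}.
\end{equation}
In particular,
\begin{equation}\label{sphere}
I_{\lambda}(u)\geq m(\lambda)\quad\mbox{whenever }[u]^{2}=A_{\lambda}.
\end{equation}

Suppose that $u$ is stationary in $\R^{N}$ for a constant potential $\lambda>0$. Take $X=x\chi(x/R)$ in \eqref{defP}, with $\chi\in C_{c}^{\infty}$ equal to $1$ near $0$, and let $R\to\infty$. Dominated convergence gives the Pohozaev identity
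\begin{equation}\label{Poh}
[u]^{2}=2^{*}\int G_{\lambda}(u).
\end{equation}
It implies that $I_{\lambda}(u)=\frac sN[u]^{2}$, and also that $\lambda<\lambda^{*}$ if $u\neq0$. The \emph{ground states} are the elements of
$$
S_{\lambda}=\Bigl\{U\in H^{s}:[U]^{2}=2^{*}\int G_{\lambda}(U)=A_{\lambda}\Bigr\}.
$$
They give equality in \eqref{sharpineq}, and the corresponding Euler--Lagrange equation is \eqref{Plim}. By \eqref{sharpineq} they minimize $I_{\lambda}$ among the nonzero functions satisfying \eqref{Poh}. Under $(R)$ they are therefore the least energy solutions.

\begin{lem}\label{gs}
If $[u_{n}]^{2}\to A_{\lambda}$ and $2^{*}\int G_{\lambda}(u_{n})\to A_{\lambda}$, then, after translations, a subsequence converges in $H^{s}$ to an element of $S_{\lambda}$. Moreover, $S_{\lambda}$ contains a radially nonincreasing function.
\end{lem}

\begin{proof}
By \eqref{G} the sequence is bounded. For $p\in(2,2^{*})$ we have $G_{\lambda}(t)\leq\eta|t|^{2^{*}}+C_{\eta}|t|^{p}$. So by Lemma \ref{known}(i) we may assume, after translations, that $u_{n}\to U\neq0$ weakly and almost everywhere. The Brezis--Lieb lemma \cite[Theorem 2]{BrL} applies to $G_{\lambda}$ by \eqref{growth}, and gives
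$$
\int G_{\lambda}(u_{n})=\int G_{\lambda}(U)+\int G_{\lambda}(u_{n}-U)+o(1).
$$
With $\theta=[U]^{2}/A_{\lambda}\in(0,1]$, \eqref{sharpineq} yields $1\leq\theta^{2^{*}/2}+(1-\theta)^{2^{*}/2}$, so $\theta=1$. Hence $[u_{n}-U]\to0$ and $\liminf\int G_{\lambda}(u_{n}-U)\geq0$. By \eqref{G}, $u_{n}\to U$ in $L^{2}$ as well.

Sequences as in the statement exist by dilation invariance, so $S_{\lambda}\neq\emptyset$. Its elements are positive solutions. Symmetric decreasing rearrangement preserves $\int G_{\lambda}(U)$ and does not increase $[U]$ \cite{AL}. By \eqref{sharpineq} it therefore preserves $S_{\lambda}$.
\end{proof}

\begin{lem}\label{stab}
Let $w_{n}\neq0$ satisfy \eqref{Poh} with $\mu_{n}$ in place of $\lambda$, where $\liminf\mu_{n}\geq\lambda$. Then $\liminf I_{\mu_{n}}(w_{n})\geq m(\lambda)$. If $I_{\mu_{n}}(w_{n})\to m(\lambda)$, then $\mu_{n}\to\lambda$ and $\dist(w_{n},S_{\lambda})\to0$.
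\end{lem}

\begin{proof}
Since $I_{\mu_{n}}(w_{n})=\frac sN[w_{n}]^{2}$, we may assume that $[w_{n}]$ is bounded. By \eqref{Poh} and \eqref{G}, the latter applied with $\lambda/2$, the norms $\|w_{n}\|_{2}$ are bounded and $[w_{n}]\geq c>0$. Moreover
$$
[w_{n}]^{2}+\frac{2^{*}}{2}(\mu_{n}-\lambda)\|w_{n}\|_{2}^{2}=2^{*}\int G_{\lambda}(w_{n})\leq A_{\lambda}\bigl([w_{n}]^{2}/A_{\lambda}\bigr)^{2^{*}/2}.
$$
Hence $\liminf[w_{n}]^{2}\geq A_{\lambda}$. If $[w_{n}]^{2}\to A_{\lambda}$, then $(\mu_{n}-\lambda)\|w_{n}\|_{2}^{2}\to0$ and Lemma \ref{gs} applies. It shows also that $\liminf\|w_{n}\|_{2}>0$, so $\mu_{n}\to\lambda$.
\end{proof}

For a compact interval $\mathcal I\subset(V_{0},\lambda^{*})$, the set
\begin{equation}\label{defS}
\Bigl\{U\in\bigcup_{\lambda\in\mathcal I}S_{\lambda}:\ \|U\|_{L^{2}(B_{1})}=\max_{x}\|U\|_{L^{2}(B_{1}(x))}\Bigr\}
\end{equation}
is compact. Indeed, the two lemmas and the continuity of $m$ give compactness up to translations, and the normalization keeps the translations bounded. This set contains a translate of each ground state with $\lambda\in\mathcal I$, and it contains those that are radially nonincreasing.

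\section{An $\e$-dependent compactness result}\label{S4}

The substitution $x\mapsto\e x$ turns \eqref{P} into \eqref{Pa} with $a=V(\e\,\cdot)$. For this potential we write $J_{\e}$ and $P_{\e}$ in place of $I_{a}$ and $P_{a}$. The energy space is denoted by $H_{\e}$, with norm $\|u\|_{\e}^{2}=[u]^{2}+\int V(\e x)u^{2}\geq\|u\|^{2}$.

Let $\cO$ be a bounded open set, possibly empty, such that $V$ is $C^{1}$ near $\overline\cO$. Consider the Banach space
$$
\cX_{\e}=\{\xi\in C^{1}(\R^{N},\R^{N}):\xi=0\mbox{ outside }\cO/\e\},\qquad\|\xi\|=\|D\xi\|_{\infty}.
$$
Its elements satisfy $\e\|\xi\|_{\infty}\leq C\|\xi\|$. So \eqref{defP} shows that, on bounded subsets of $H^{s}$ and uniformly in $\e$,
\begin{equation}\label{PLip}
|P_{\e}(u,X)-P_{\e}(v,X)|\leq C\|X\|\,\|u-v\|\qquad(X\in\cX_{\e}).
\end{equation}
We write $\|P_{\e}(u)\|$ and $\|J_{\e}'(u)\|$ for the norms in the duals of $\cX_{\e}$ and $H_{\e}$. The constant $L_{1}$ is that of Lemma \ref{force}, where $M$ bounds $V$ on a fixed ball containing $\overline\cO$ and all the points $\e y_{j}$ considered below.

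\begin{lem}\label{comp}
Let $u_{n}\in H_{\e_{n}}\cap\cN(y^{n})$, with $\sep y^{n}\geq L_{1}$, $\e_{n}y_{j}^{n}\to\bar x_{j}$ for $j=1,\dots,k$, and $\|J_{\e_{n}}'(u_{n})\|\to0$.
\begin{enumerate}
\item[(i)] If $\e_{n}=\e$ is fixed, then a subsequence converges in $H_{\e}$.
\item[(ii)] Suppose that $\e_{n}\to0$, that $\|P_{\e_{n}}(u_{n})\|\to0$, and that either $(R)$ holds or all $\bar x_{j}$ lie in $\cO$. Then, along a subsequence, $\sep y^{n}\to\infty$ and
$$
\Bigl\|u_{n}-\sum_{j}w_{j}(\cdot-y_{j}^{n})\Bigr\|\to0,\qquad J_{\e_{n}}(u_{n})\to\sum_{j}I_{V(\bar x_{j})}(w_{j}),
$$
where $w_{j}\neq0$ satisfies \eqref{Plim} and \eqref{Poh} with $\lambda=V(\bar x_{j})$. Moreover, $\nabla V(\bar x_{j})=0$ whenever $\bar x_{j}\in\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: the tails are small.} The sequence is bounded in $H^{s}$, and testing with $u_{n}$ shows that $\|u_{n}\|_{\e_{n}}$ is bounded. For $R\geq R_{0}$ let $\chi_{n}=1-\zeta(\min_{j}|\cdot-y_{j}^{n}|/R)$. Testing with $\chi_{n}^{2}u_{n}$ and using \eqref{IMS}, we get
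$$
\|\chi_{n}u_{n}\|_{\e_{n}}^{2}\leq\int\chi_{n}^{2}\Phi(u_{n})+CR^{-2s}+o(1).
$$
By Lemma \ref{bumps}(ii),
\begin{equation}\label{tight}
\limsup_{n}\Bigl(\|\chi_{n}u_{n}\|_{\e_{n}}^{2}+\int\chi_{n}^{2}\Phi(u_{n})\Bigr)\leq CR^{-2s}.
\end{equation}
In case (i), a subsequence converges weakly to a critical point $u$, and by \eqref{tight} it converges in $L^{2}$. Hence $\|u_{n}\|_{\e}^{2}=\int f(u_{n})u_{n}+o(1)\to\int f(u)u=\|u\|_{\e}^{2}$. This proves (i).

\smallskip
\textbf{Step 2: decomposition.} In case (ii), pass to a subsequence along which each $y_{i}^{n}-y_{j}^{n}$ converges or tends to infinity. Put $i$ and $j$ in the same class in the first case. For each class $\cA$, fix $j\in\cA$ and let $z_{\cA}^{n}=y_{j}^{n}$ and $\bar x_{\cA}=\bar x_{j}$. We may assume that $u_{n}(\cdot+z_{\cA}^{n})\rightharpoonup w_{\cA}$, a solution of \eqref{Plim} with $\lambda=V(\bar x_{\cA})$. Since $\cS$ is compact and the norm is weakly lower semicontinuous,
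\begin{equation}\label{inN}
w_{\cA}\in\cN(y^{\cA}),\quad\mbox{where }y^{\cA}=\bigl(\lim_{n}(y_{i}^{n}-z_{\cA}^{n})\bigr)_{i\in\cA}\mbox{ and }\sep y^{\cA}\geq L_{1}.
\end{equation}
In particular $w_{\cA}\neq0$.

By \eqref{tight} and local compactness, the integrals of $u_{n}^{2}$, $V(\e_{n}x)u_{n}^{2}$, $F(u_{n})$ and $f(u_{n})u_{n}$ converge to the sums of the corresponding integrals for the $w_{\cA}$. The equations then give $[u_{n}]^{2}\to\sum[w_{\cA}]^{2}$. Thus the energies converge, and expanding the square shows that $\|u_{n}-\sum w_{\cA}(\cdot-z_{\cA}^{n})\|\to0$.

\smallskip
\textbf{Step 3: domain variations.} Let $X_{n}\in\cX_{\e_{n}}$ have bounded norms. Suppose that for each class there are $Y_{\cA}\in C_{c}^{\infty}(\R^{N},\R^{N})$ and $e_{\cA}\in\R^{N}$, both zero if $\bar x_{\cA}\notin\cO$, such that $X_{n}(\cdot+z_{\cA}^{n})=Y_{\cA}+e_{\cA}/\e_{n}$ on any given ball for large $n$. Then
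\begin{equation}\label{limP}
0=\lim_{n}P_{\e_{n}}(u_{n},X_{n})=\sum_{\bar x_{\cA}\in\cO}\Bigl(P_{V(\bar x_{\cA})}(w_{\cA},Y_{\cA})+\frac12\|w_{\cA}\|_{2}^{2}\,\nabla V(\bar x_{\cA})\cdot e_{\cA}\Bigr).
\end{equation}
Indeed, by \eqref{PLip} and density it suffices to compute the limit with $u_{n}$ replaced by $\sum\tilde w_{\cA}(\cdot-z_{\cA}^{n})$, where $\tilde w_{\cA}\in C_{c}^{\infty}$. The cross terms then tend to zero because the supports move apart, and the other terms converge by dominated convergence.

Let $\bar x_{\cA}\in\cO$. Taking $X_{n}=Y(\cdot-z_{\cA}^{n})$ with $Y\in C_{c}^{\infty}$ in \eqref{limP} shows that $w_{\cA}$ is stationary in $\R^{N}$. If $\bar x_{\cA}\notin\cO$, the same follows from Lemma \ref{stat}. So \eqref{Poh} holds, and by \eqref{inN} and Lemma \ref{force} every class has only one element.

Finally, let $\bar x_{j}\in\cO$. Choose $Y\in C_{c}^{\infty}(\cO,\R^{N})$ equal to $\nabla V(\bar x_{j})$ near $\bar x_{j}$ and to zero near each $\bar x_{i}\neq\bar x_{j}$. Then \eqref{limP} with $X_{n}=Y(\e_{n}\cdot)/\e_{n}$ gives $\nabla V(\bar x_{j})=0$.
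\end{proof}

We shall deform the functional
$$
\cJ_{\e}(u,\xi)=J_{\e}(T_{\xi}u),\qquad(u,\xi)\in H_{\e}\times\cX_{\e}.
$$
The product carries the maximum norm, so that $\|\cJ_{\e}'(u,0)\|=\|J_{\e}'(u)\|+\|P_{\e}(u)\|$.

\begin{lem}\label{aug}
There is $r_{0}\in(0,\frac12)$, independent of $\e$, such that the following holds for $\|\xi\|<r_{0}$.
\begin{enumerate}
\item[(i)] The operators $T_{\xi}$ and $T_{\xi}^{-1}$ have norm at most $2$ on $H^{s}$ and on $H_{\e}$, and $(u,\xi)\mapsto T_{\xi}u\in H^{s}$ is continuous. As $\|\xi\|\to0$, we have $\|T_{\xi}(U(\cdot-z))-U(\cdot-z-\xi(z))\|\to0$ uniformly in $U\in\cS$, $z\in\R^{N}$ and $\e$.
\item[(ii)] $\cJ_{\e}$ is $C^{1}$. As $\|\xi\|\to0$, both $\cJ_{\e}(u,\xi)-\cJ_{\e}(u,0)$ and $\cJ_{\e}'(u,\xi)-\cJ_{\e}'(u,0)$ tend to zero, uniformly in $\e$ and for bounded $\|u\|$.
\item[(iii)] With $v=T_{\xi}u$, we have $\|\partial_{u}\cJ_{\e}(u,\xi)\|\geq\frac12\|J_{\e}'(v)\|$ and $\|\partial_{\xi}\cJ_{\e}(u,\xi)\|\geq\frac12\|P_{\e}(v)\|$.
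\end{enumerate}
\end{lem}

\begin{proof}
The diffeomorphism $\phi=\mathrm{id}+\xi$ is the identity outside $\cO/\e$, so it preserves $\cO/\e$. With $j_{\xi}=\det D\phi$,
\begin{align*}
\cJ_{\e}(u,\xi)={}&\frac12\iint(u(x)-u(z))^{2}\,\frac{j_{\xi}(x)j_{\xi}(z)|x-z|^{N+2s}}{|\phi(x)-\phi(z)|^{N+2s}}\,d\mu\\
&+\int\Bigl(\frac12V(\e x+\e\xi(x))u^{2}-F(u)\Bigr)j_{\xi}.
\end{align*}
The weight in the double integral, the function $j_{\xi}$, and $V(\e x+\e\xi)j_{\xi}-V(\e x)$ are $C^{1}$ maps of $\xi$ with values in $L^{\infty}$. These maps and their derivatives are continuous at $\xi=0$ uniformly in $\e$, because $\e\|\xi\|_{\infty}\leq C\|\xi\|$ and $V,\nabla V$ are uniformly continuous on $\overline\cO$. This proves (ii) and the operator bounds.

The remaining assertions of (i) are clear for functions in $C_{c}^{\infty}$, since $|\xi(x+z)-\xi(z)|\leq\|\xi\||x|$. They follow in general from the operator bounds, density and the compactness of $\cS$. Finally, (iii) follows from the identities $\partial_{u}\cJ_{\e}(u,\xi)[T_{\xi}^{-1}h]=J_{\e}'(v)h$ and $\partial_{\xi}\cJ_{\e}(u,\xi)[X\circ\phi]=P_{\e}(v,X)$.
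\end{proof}

\section{A linking result for configurations of points}\label{S5}

In this section only $V$ is involved. We write $|\alpha|$ for the support of a singular chain $\alpha$.

\begin{remark}\label{examples}
If $\lambda=\sup_{\Lambda}V>\max_{\partial\Lambda}V$, then (b) is vacuous, and $H_{N}(\Lambda^{b},\Lambda^{\lambda})=H_{N}(\Lambda,\Lambda\setminus K)\neq0$ for $b>\lambda$. If two points of $\Lambda^{\lambda}$ can be joined in every $\Lambda^{b}$ with $b>\lambda$, but not in $\Lambda^{\lambda}$, then $H_{1}(\Lambda^{b},\Lambda^{\lambda})\neq0$.

Now let $x_{0}$ be the only critical point of $V$ in $\overline{B_{2r}(x_{0})}$, and let $\lambda=V(x_{0})$. As in the construction of Gromoll and Meyer, put
$$
\Lambda=\{x\in B_{2r}(x_{0}):|x-x_{0}|^{2}+C(V(x)-\lambda)<r^{2}\}.
$$
Boundary points at level $\lambda$ lie on $\partial B_{r}(x_{0})$, and $\partial_{\mathbf n}V>0$ at these points if $C$ is large. So (b) and (c) hold. The deformation lemmas give $H_{*}(\Lambda^{b},\Lambda^{a})\cong C_{*}(V,x_{0})$ for $a<\lambda<b$ close to $\lambda$; see \cite[Chapter I]{Ch}.

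If $x_{0}$ is nondegenerate with Morse index $q$, then (a) can be checked directly. Let $E_{\pm}$ be the positive and negative spaces of the Hessian, and let $r$ be small. For $b>\lambda$, a small disc about $x_{0}$ in $x_{0}+E_{-}$ is a $q$-cycle of $(\Lambda^{b},\Lambda^{\lambda})$. It is nontrivial even in the larger pair $(\R^{N},\R^{N}\setminus(x_{0}+E_{+}))$.
\end{remark}

\begin{lem}\label{cycles}
Let $(\Lambda,\lambda)$ satisfy $(V2)$ with degree $q_{0}$. For every small $\delta>0$ there are $c\in(\lambda-\delta,\lambda+\delta)$, $\eta>0$, an integer $q\geq q_{0}$, and open sets $W\Subset\Omega\subset\Lambda$ such that, with $\Omega^{-}=\Omega\cap\{V<c\}$:
\begin{enumerate}
\item[(i)] $|V-\lambda|<\delta$ in $W$, and $\nabla V\neq0$ on $\partial W$;
\item[(ii)] $H_{n}(\Omega,\Omega^{-})=0$ for $n>q$;
\item[(iii)] for every $\sigma>0$ there is a $q$-chain $\alpha$ in $W\cap\{V<c+\sigma\}$ such that $V\leq c-\eta$ on $|\partial\alpha|$ and $[\alpha]\neq0$ in $H_{q}(\Omega,\Omega^{-})$.
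\end{enumerate}
\end{lem}

\begin{proof}
By (b), at each $x\in\partial\Lambda\cap\{V=\lambda\}$ there is a vector $e_{x}$ with $e_{x}\cdot\nabla V<0$ and $e_{x}\cdot\mathbf n<0$. Both inequalities persist near $x$. Summing finitely many of these vectors against nonnegative cut-offs, we get a smooth compactly supported field $Y$ along which $V$ does not increase. At each point of $\partial\Lambda$ it either vanishes or points strictly inwards. For some $\delta_{*}>0$, it points strictly inwards and satisfies $Y\cdot\nabla V<0$ on $\partial\Lambda\cap\{|V-\lambda|\leq\delta_{*}\}$.

The flow $\psi_{t}$ of $Y$, for $t\geq0$, therefore maps $\Lambda$ and each $\Lambda^{b}$ into itself, and $\psi_{1}(\overline\Lambda)\cap\{|V-\lambda|\leq\delta_{*}\}$ is a compact subset of $\Lambda$. Choose an open set $\Lambda'\Subset\Lambda$ containing this set and all critical points of $V$ in $\overline\Lambda\cap\{|V-\lambda|\leq\delta_{*}\}$.

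Let $\delta<\delta_{*}$. Take $a<b$ in $(\lambda-\delta,\lambda+\delta)$ as in (a), and put $\Omega=\Lambda^{b}$. Let $q\leq N$ be the largest integer such that $H_{q}(\Omega,\Lambda^{t})\neq0$ for some $t\in[a,b)$. Increasing $a$, we may assume that there is a chain $\alpha_{0}$ with nonzero class in $H_{q}(\Omega,\Lambda^{a})$. Since chains have compact supports, the set of $t\in[a,b)$ for which $[\alpha_{0}]=0$ in $H_{q}(\Omega,\Lambda^{t})$ is an open interval $(c,b)$ with $a\leq c<b$. Thus (ii) holds, and $[\alpha_{0}]\neq0$ in $H_{q}(\Omega,\Omega^{-})$.

By (c) there are regular values $a'\in(\lambda-\delta,a)$ and $b'\in(c,b)$. Then $W=\Lambda'\cap\{a'<V<b'\}$ satisfies (i) and $W\Subset\Omega$. Fix $\eta\in(0,a-a')$ such that $V\leq a-\eta$ on $|\partial\alpha_{0}|$.

We may assume that $\sigma<b'-c$. By the definition of $c$, the chain $\alpha_{0}$ differs by a boundary from a chain $\alpha_{1}$ in $\Lambda^{c+\sigma}$, and $\partial\alpha_{1}=\partial\alpha_{0}$. Subdivide $\psi_{1}(\alpha_{1})$ until every simplex lies in $\{V>a'\}$ or in $\{V<a-\eta\}$, and discard those lying in the second set. The remaining chain satisfies (iii).
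\end{proof}

For a pair satisfying $(V1)$ we take $c=\lambda$, $q=0$, $\Omega=\Lambda$, and a fixed open set $W$ with $K\subset W\Subset\Lambda$. Then (iii) holds with $\alpha$ a point of $K$.

Consider now the pairs of Theorem \ref{T1}. Fix $\delta$ and $\sigma$, and choose $c_{j},W_{j},\Omega_{j},\alpha_{j}$ as above, with a common $\eta$ and with equal choices for equal pairs. Put
$$
\mathbf\Omega=\prod_{j}\Omega_{j},\qquad Q=\prod_{j}|\alpha_{j}|\times[-1,1]^{k}.
$$
Points of $\mathbf\Omega\times\R^{k}$ are written $(x,t)$.

For a space $Z$ and a family $\cF$ of subsets, let $C(Z;\cF)$ be the singular chain complex of $Z$ modulo the span of the simplices lying in some member of $\cF$. The Eilenberg--Zilber maps, barycentric subdivision and the associated chain homotopies are natural, so they pass to these quotients. In particular, the K\"unneth formula holds for them with no excision hypothesis.

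\begin{lem}\label{product}
Let $\cF$ consist of the subsets $\{V(x_{j})<c_{j}\}$, $\{t_{j}\neq0\}$ and $\{x_{i}=x_{j}\}$, $i\neq j$, of $\mathbf\Omega\times\R^{k}$. Then $\boldsymbol\alpha=\alpha_{1}\times\dots\times\alpha_{k}\times[-1,1]^{k}$ has nonzero homology class in $C(\mathbf\Omega\times\R^{k};\cF)$.
\end{lem}

\begin{proof}
Different pairs have disjoint sets $\Omega_{j}$. By the K\"unneth formula it therefore suffices to treat $p\geq2$ copies of one pair, for which $q\geq1$, and to omit the variables $t_{j}$.

For $p\geq1$ let $M_{p}$ be the chain complex of $\Omega^{p}$ modulo the sets $\{x_{j}\in\Omega^{-}\}$. It has a basis consisting of the $p$-tuples of singular simplices of $\Omega$ of equal dimension, none of which lies in $\Omega^{-}$. By the K\"unneth formula and Lemma \ref{cycles}, $H_{n}(M_{p})=0$ for $n>pq$, and $\alpha\times\dots\times\alpha$ is nonzero in $H_{pq}(M_{p})$.

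Let $M_{p}^{r}$ be the subcomplex spanned by the tuples with at most $r$ distinct entries. The complex that we need is $\overline M_{p}=M_{p}/M_{p}^{p-1}$. Observe that $M_{p}^{r}/M_{p}^{r-1}$ is a direct sum of copies of $\overline M_{r}$, one for each partition of $\{1,\dots,p\}$ into $r$ blocks.

We show by induction that $H_{n}(\overline M_{p})=0$ for $n>pq$, and that $H_{pq}(M_{p})\to H_{pq}(\overline M_{p})$ is injective. This is clear for $p=1$. If it holds below $p$, the filtration gives $H_{n}(M_{p}^{p-1})=0$ for $n>(p-1)q$. Since $q\geq1$, this covers all $n\geq pq$. Both claims now follow from the exact sequence
$$
H_{n}(M_{p}^{p-1})\to H_{n}(M_{p})\to H_{n}(\overline M_{p})\to H_{n-1}(M_{p}^{p-1}).
$$
The injectivity proves the lemma.
\end{proof}

\begin{lem}\label{link}
Given a compact set $\mathbf C\subset\mathbf\Omega$ and $\sigma'>0$, there is $\kappa>0$ with the following property. Let $b:[0,1]\times Q\to\mathbf C$ and $\Psi:Q\to\R^{k}$ be continuous. Suppose that
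\begin{itemize}
\item $b(\tau,x,t)=x$ whenever $\tau=0$ or $x_{j}\in|\partial\alpha_{j}|$ for some $j$;
\item $t_{j}\Psi_{j}(x,t)>0$ whenever $|t_{j}|=1$.
\end{itemize}
Then there is $z\in Q$ such that
$$
\Psi(z)=0,\qquad\sep b(1,z)\geq\kappa,\qquad V(b_{j}(1,z))\geq c_{j}-\sigma'\ \mbox{ for all }j.
$$
\end{lem}

\begin{proof}
We first construct a map that merges nearby points. For $x\in(\R^{N})^{k}$, let $d_{ij}(x)$ be the minimum of $\sum_{h}(|x_{i_{h}}-x_{i_{h+1}}|-\kappa)_{+}$ over all chains of indices from $i$ to $j$. This is a pseudometric on the indices. Put
$$
\pi_{i}(x)=\frac{\sum_{j}(\kappa-d_{ij}(x))_{+}\,x_{j}}{\sum_{j}(\kappa-d_{ij}(x))_{+}}.
$$
Then $\pi=(\pi_{1},\dots,\pi_{k})$ is continuous, $|\pi_{i}(x)-x_{i}|\leq k\kappa$, and $\pi_{i}(x)=\pi_{j}(x)$ if $|x_{i}-x_{j}|\leq\kappa$. Choose $\kappa$ so small that moving each component of a point of $\mathbf C$ by at most $k\kappa$ keeps the point in $\mathbf\Omega$ and changes each $V(x_{j})$ by less than $\min\{\eta,\sigma'\}$.

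Let $h(z)=(\pi(b(1,z)),\Psi(z))$. We join the inclusion $Q\to\mathbf\Omega\times\R^{k}$ to $h$, first through the maps $(b(\tau,x,t),t)$ and then linearly. During this homotopy the face $\{x_{j}\in|\partial\alpha_{j}|\}$ stays in $\{V(x_{j})<c_{j}\}$, and the face $\{|t_{j}|=1\}$ stays in $\{t_{j}\neq0\}$. Every simplex of $\partial\boldsymbol\alpha$ lies in one of these faces. So $h_{\#}\boldsymbol\alpha$ is homologous to $\boldsymbol\alpha$ in $C(\mathbf\Omega\times\R^{k};\cF)$.

If the conclusion fails, then $Q$ is covered by the relatively open sets
$$
\{\Psi_{j}\neq0\},\qquad\{|b_{i}(1,\cdot)-b_{j}(1,\cdot)|<\kappa\}\quad(i\neq j),\qquad\{V(b_{j}(1,\cdot))<c_{j}-\sigma'\}.
$$
Each of them is mapped by $h$ into a member of $\cF$. A sufficiently fine subdivision of $h_{\#}\boldsymbol\alpha$ is then zero in $C(\mathbf\Omega\times\R^{k};\cF)$, contrary to Lemma \ref{product}.
\end{proof}

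\section{Proof of Theorem \ref{T1}}\label{S6}

Let $\cS$ be the set \eqref{defS}, where $\mathcal I$ contains all $\lambda_{j}$ in its interior. Choose $\cO$ containing every $\overline\Lambda_{j}$ near which $V$ is $C^{1}$. If $(R)$ fails, then $\cO$ contains all the sets $\overline\Lambda_{j}$. This fixes $\rho_{0},\tau_{0},R_{0}$ and $L_{1}$. Put $\rho=\rho_{0}/4$.

\begin{prop}\label{main}
For every small $\delta>0$ and all sufficiently small $\e$, the functional $J_{\e}$ has a critical point $v\in\cN(y)$ such that $\sep y\geq L_{1}$ and
$$
\e y_{j}\in\Lambda_{j},\qquad V(\e y_{j})\geq\lambda_{j}-2\delta,\qquad J_{\e}(v)\leq\sum_{j}m(\lambda_{j}+\delta)+\delta,\qquad\|P_{\e}(v)\|\leq\delta .
$$
\end{prop}

\begin{proof}
Take $c_{j},W_{j},\Omega_{j},\eta$ from Section \ref{S5}, and let $E=\sum_{j}m(c_{j})$. Since $m$ is nondecreasing, $E\leq\sum_{j}m(\lambda_{j}+\delta)$. By Lemma \ref{stab}, the following holds if $\delta$ is small.
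\begin{itemize}
\item[$(*)$] Let $w_{j}\neq0$ satisfy \eqref{Poh} at levels $\mu_{j}\geq\lambda_{j}-\delta$, with $\sum_{j}I_{\mu_{j}}(w_{j})\leq E$. Then $\dist(w_{j},S_{\lambda_{j}})<\rho/(4k)$ for all $j$, and $\mu_{j}<\min_{\partial W_{j}}V$ for the pairs of type $(V1)$.
\end{itemize}
Choose a compact neighborhood $C_{j}\subset\Omega_{j}$ of $\overline W_{j}$ on which $V\geq\lambda_{j}-2\delta$, and a compact neighborhood $C_{j}'\subset\Omega_{j}$ of $C_{j}$. We again make equal choices for equal pairs. Define
\begin{align*}
\cV_{\e}&=\{v\in H_{\e}:v\in\cN(y)\mbox{ for some $y$ with }\e y_{j}\in C_{j},\ \sep y\geq L_{1}\},\\
Z_{\e}&=\Bigl\{\sum_{j}U_{j}(\cdot-y_{j}):U_{j}\in\cS,\ \e y_{j}\in W_{j},\ \sep y\geq2L_{1}\Bigr\}.
\end{align*}
The set $\cV_{\e}$ is closed in $H_{\e}$. Let $d(u)$ be the distance in $H^{s}$ from $u$ to $Z_{\e}$. The constants $\nu,r,\theta_{0},L,R,\sigma'$ below are chosen in this order, and do not depend on $\e$.

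\smallskip
\textbf{Step 1: a gradient estimate.} There is $\nu\in(0,\delta)$ such that, for small $\e$,
\begin{equation}\label{annulus}
\|J_{\e}'(u)\|+\|P_{\e}(u)\|\geq\nu\quad\mbox{if }\ \rho/2\leq d(u)\leq\rho\ \mbox{ and }\ J_{\e}(u)\leq E+\nu .
\end{equation}
Otherwise Lemma \ref{comp}(ii) applies to a sequence with $d(u_{n})\geq\rho/2$, $\limsup J_{\e_{n}}(u_{n})\leq E$ and $\bar x_{j}\in\overline W_{j}$. Its profiles satisfy the hypotheses of $(*)$ with $\mu_{j}=V(\bar x_{j})$. We have $\bar x_{j}\in W_{j}$: under $(V1)$ this follows from $(*)$, and under $(V2)$ from $\nabla V(\bar x_{j})=0$. Each $w_{j}$ is within $\rho/(4k)$ of a translate of an element of $\cS$. Since $\sep y^{n}\to\infty$, we get $d(u_{n})\leq\rho/4+o(1)$, a contradiction.

By Lemma \ref{aug} we can now fix $r\in(0,r_{0})$ such that, whenever $d(u)\leq\rho$ and $\|\xi\|\leq r$,
\begin{gather}
T_{\xi}u\in\cV_{\e},\label{inV}\\
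\|\cJ_{\e}'(u,\xi)\|\geq\nu/2\quad\mbox{if also }d(u)\geq\rho/2\mbox{ and }\cJ_{\e}(u,\xi)\leq E+\nu/2.\label{annulus2}
\end{gather}
To see \eqref{inV}, take $\sum U_{j}(\cdot-y_{j})\in Z_{\e}$ within $3\rho/2$ of $u$. For small $r$, the function $T_{\xi}u$ is within $3\rho+\rho=\rho_{0}$ of $\sum U_{j}(\cdot-y_{j}')$, where $y_{j}'=y_{j}+\xi(y_{j})$. Also $\e y_{j}'\in C_{j}$ and $\sep y'\geq L_{1}$.

\smallskip
\textbf{Step 2: test functions.} Let $U_{j}\in S_{c_{j}}$ be radially nonincreasing, so that $U_{j}\in\cS$. Write $A_{j}=A_{c_{j}}$ and $\zeta_{L}(x)=\zeta(8|x|/L)$. For $|t|\leq1$ put
$$
\varphi_{j,t}(x)=(\zeta_{L}U_{j})(x/\theta),\qquad\theta=1+\theta_{0}t .
$$
Fix $\theta_{0}\in(0,\frac14)$ so small that $\|\varphi_{j,t}-U_{j}\|\leq\rho/(2k)$ for all large $L$. These functions are radial, nonnegative and supported in $B_{L/3}$.

By the equation and the decay of $U_{j}$, we have $\E(U_{j},(1-\zeta_{L}^{2})U_{j})=O(L^{-N-4s})$. Using \eqref{IMS} and arguing as for \eqref{wsmall}, we get $[\zeta_{L}U_{j}]^{2}=A_{j}+O(L^{-N-4s})$. Also $2^{*}\int G_{c_{j}}(\zeta_{L}U_{j})=A_{j}+O(L^{-N-4s})$. Therefore
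\begin{equation}\label{phi}
[\varphi_{j,t}]^{2}=\theta^{N-2s}A_{j}+O(L^{-N-4s}),\qquad
I_{c_{j}}(\varphi_{j,t})=A_{j}\Bigl(\frac{\theta^{N-2s}}{2}-\frac{\theta^{N}}{2^{*}}\Bigr)+O(L^{-N-4s}).
\end{equation}
The leading term of the energy has its strict maximum $m(c_{j})$ at $\theta=1$.

Choose the chains $\alpha_{j}$, and hence $Q$, with $\sigma=L^{-N-4s}$. For $(x,t)\in Q$ put
$$
\gamma(x,t)=\sum_{j}\varphi_{j,t_{j}}(\cdot-x_{j}/\e),\qquad Q'=\{(x,t)\in Q:\sep x\geq\e L\}.
$$
If $L\geq2L_{1}$, then $d(\gamma)\leq\rho/2$ on $Q'$. There the summands $\gamma_{j}$ of $\gamma$ have disjoint supports. So, uniformly on $Q'$ as $\e\to0$,
$$
J_{\e}(\gamma(x,t))=\sum_{j}\Bigl(I_{c_{j}}(\varphi_{j,t_{j}})+\frac{V(x_{j})-c_{j}}{2}\|\varphi_{j,t_{j}}\|_{2}^{2}\Bigr)-2\sum_{i<j}\iint\gamma_{i}\otimes\gamma_{j}\,d\mu+o(1).
$$
The right-hand side is at most $E+CL^{-N-4s}+o(1)$. If $\sep x=\e L$, one of the interaction terms lowers this bound by $cL^{-N-2s}$. If some $|t_{j}|=1$, or some $x_{j}\in|\partial\alpha_{j}|$, the bound is lowered by a positive constant independent of $L$. Let $Q''\subset Q'$ be the set where one of these three cases occurs, and put $\ell=L^{-N-3s}$. For large $L$, and then small $\e$,
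\begin{equation}\label{levels}
J_{\e}(\gamma)\leq E+\ell\ \mbox{ on }Q',\qquad J_{\e}(\gamma)\leq E-2\ell\ \mbox{ on }Q''.
\end{equation}
We also take $L$ so large that $\ell\leq\nu/2$, $8\ell/\nu\leq\min\{r,\rho/2\}$, and $\pm([\varphi_{j,\pm1}]^{2}-A_{j})>0$.

\smallskip
\textbf{Step 3: deformation.} Fix a small $\e$. Suppose, for a contradiction, that $J_{\e}$ has no critical point $v\in\cV_{\e}$ with $J_{\e}(v)\leq E+\nu$ and $\|P_{\e}(v)\|\leq\nu$. By Lemma \ref{comp}(i) and \eqref{PLip}, there is $\nu_{\e}\in(0,\nu)$ such that
\begin{equation}\label{dich}
\|J_{\e}'(v)\|\geq\nu_{\e}\ \mbox{ or }\ \|P_{\e}(v)\|\geq\nu\qquad\mbox{for all }v\in\cV_{\e}\mbox{ with }J_{\e}(v)\leq E+\nu .
\end{equation}
Consider the closed set
$$
\mathcal M=\{(u,\xi):d(u)\leq\rho,\ \|\xi\|\leq r,\ |\cJ_{\e}(u,\xi)-E|\leq\ell\}.
$$
At each of its points there is a vector $(h,X)$ with $\cJ_{\e}'(u,\xi)(h,X)<-1$ and
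\begin{equation}\label{speed}
\|X\|\leq4/\nu,\qquad\|h\|_{\e}\leq4/\nu_{\e},\qquad\|h\|_{\e}\leq4/\nu\ \mbox{ if }d(u)\geq\rho/2 .
\end{equation}
If $d(u)\geq\rho/2$, this follows from \eqref{annulus2}. Otherwise it follows from \eqref{inV}, \eqref{dich} and Lemma \ref{aug}(iii), with $h=0$ or $X=0$.

The strict inequality persists in a neighborhood of the point. We take this neighborhood inside $\{\cJ_{\e}>E-2\ell\}$, and also inside $\{d<\rho/2\}$ if $d(u)<\rho/2$. On the complement of $\mathcal M$ we use the zero vector. A partition of unity gives a locally Lipschitz vector field on $H_{\e}\times\{\|\xi\|<r_{0}\}$ that satisfies \eqref{speed} and vanishes where $\cJ_{\e}\leq E-2\ell$. The derivative of $\cJ_{\e}$ along it is nonpositive everywhere, and at most $-1$ on $\mathcal M$.

For $z\in Q'$, follow the flow from $(\gamma(z),0)$ for time $2\ell$. By \eqref{speed} the orbit exists and satisfies
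$$
\|\xi\|\leq8\ell/\nu\leq r,\qquad d(u)\leq\rho/2+8\ell/\nu\leq\rho .
$$
So it stays in $\mathcal M$ as long as $\cJ_{\e}\geq E-\ell$. Let $v(\tau,z)$ be the function $T_{\xi}u$ at time $2\ell\tau$. By \eqref{inV} and \eqref{levels}, we obtain a map $v:[0,1]\times Q'\to\cV_{\e}$, continuous in the norm of $H^{s}$, such that
\begin{equation}\label{deformed}
v(0,\cdot)=\gamma,\qquad v(\tau,\cdot)=\gamma\ \mbox{ on }Q'',\qquad J_{\e}(v(1,\cdot))\leq E-\ell .
\end{equation}

\smallskip
\textbf{Step 4: centers of mass.} We use local barycenters in the spirit of \cite{BW,BT2}. For $w\in\cN(y)$ with $\sep y\geq L_{1}$, let
$$
\Theta_{w}(x)=\bigl(\|w\|_{L^{2}(B_{1}(x))}-\tau_{0}\bigr)_{+}.
$$
By Lemma \ref{bumps}(i), the set $\{\Theta_{w}>0\}$ consists of $k$ nonempty pieces, one in each $B_{R_{0}}(y_{j})$. Two of its points belong to the same piece exactly when their distance is less than $2R_{0}$. So the pieces do not depend on the choice of $y$. Their barycenters with respect to $\Theta_{w}\,dx$ form an unordered set of $k$ distinct points. This set depends continuously on $w$, because $w\mapsto\Theta_{w}$ is continuous from $L^{2}$ to $L^{\infty}$. By radial symmetry, the barycenters of $\gamma(x,t)$ are the points $x_{j}/\e$.

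Ordered configurations of distinct points form a covering space of the unordered ones. Hence the barycenters of $v(\tau,z)$ have a continuous labelling $\beta(\tau,z)$ with $\beta(0,x,t)=x/\e$, and $\beta(\tau,x,t)=x/\e$ on $Q''$. For small $\e$, each $\e\beta_{j}$ lies in $\bigcup_{i}C_{i}'$. These compact sets are equal or disjoint, so $\e\beta_{j}\in C_{j}'$ by continuity in $\tau$.

On $Q\setminus Q'$ put $v(\tau,x,t)=\gamma(x,t)$ and $\beta(\tau,x,t)=x/\e$. The extended maps are continuous on $[0,1]\times Q$, because $Q''$ contains the points where $\sep x=\e L$.

\smallskip
\textbf{Step 5: intersection.} Let $R\geq L$ and $\sigma'>0$. For $z=(x,t)\in Q$, write $v=v(1,z)$, $\beta=\beta(1,z)$ and $\chi_{j}=\zeta(|\cdot-\beta_{j}|/R)$. Let $\vartheta\in[0,1]$ be a continuous function of $\sep\beta$ that equals $0$ for $\sep\beta\leq4R$ and $1$ for $\sep\beta\geq5R$. Define
$$
\Psi_{j}(z)=\vartheta\,\bigl([\chi_{j}v]^{2}-A_{j}\bigr)+(1-\vartheta)t_{j}.
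$$
If $|t_{j}|=1$, then $v=\gamma(z)$ and $\beta=x/\e$. If moreover $\vartheta>0$, then $\chi_{j}v$ is a translate of $\varphi_{j,t_{j}}$. So $t_{j}\Psi_{j}(z)>0$ whenever $|t_{j}|=1$.

Apply Lemma \ref{link} with $b=\e\beta$ and $\mathbf C=\prod C_{j}'$; the number $\kappa$ does not depend on $\e$. If $\e\leq\kappa/(5R)$, we get a point $z$ at which
\begin{equation}\label{hit}
\sep\beta\geq5R,\qquad[\chi_{j}v]^{2}=A_{j},\qquad V(\e\beta_{j})\geq c_{j}-\sigma'\quad\mbox{for all }j.
\end{equation}
This point belongs to $Q'$, since $\sep\beta<L$ outside $Q'$. In particular $v\in\cV_{\e}$.

The function $\chi_{0}=(1-\sum_{j\geq1}\chi_{j}^{2})^{1/2}$ satisfies $|\nabla\chi_{0}|\leq C/R$. It vanishes in $D_{R_{0}}$ because $R\geq2R_{0}$. At each point at most one $\chi_{j}$ with $j\geq1$ is nonzero, and for that index $1-\chi_{j}\leq\chi_{0}^{2}$. Hence
$$
\Bigl|F(v)-\sum_{j\geq1}F(\chi_{j}v)\Bigr|\leq\chi_{0}^{2}\,\Phi(v).
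$$
Summing \eqref{IMS} over $j=0,\dots,k$ and using Lemma \ref{bumps}(ii), we find
$$
J_{\e}(v)\geq\sum_{j\geq1}J_{\e}(\chi_{j}v)+\frac12\|\chi_{0}v\|_{\e}^{2}-\int\chi_{0}^{2}\Phi(v)-CR^{-2s}\geq\sum_{j\geq1}J_{\e}(\chi_{j}v)-CR^{-2s}.
$$
For small $\e$, \eqref{hit} gives $V(\e\,\cdot)\geq c_{j}-2\sigma'$ on $\supp\chi_{j}$. So, by \eqref{sphere} and \eqref{hit},
$$
J_{\e}(v)\geq E-C\sigma'-CR^{-2s},
$$
where $C$ is independent of $R$, $\sigma'$ and $\e$. Choose $R$ and $\sigma'$ so that $C\sigma'+CR^{-2s}<\ell$. This contradicts \eqref{deformed}. Hence the critical point excluded in Step 3 exists, and it has all the required properties.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Apply Proposition \ref{main} with $\delta=\delta(\e)$ tending to zero slowly enough. We get critical points $v_{\e}\in\cN(y^{\e})$. Put $u_{\e}=v_{\e}(\cdot/\e)$ and $x_{j}^{\e}=\e y_{j}^{\e}$. Lemma \ref{bumps}(iii) gives positivity, continuity and (3).

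Along a subsequence of any sequence $\e_{n}\to0$, Lemma \ref{comp}(ii) applies. It gives points $\bar x_{j}\in\overline\Lambda_{j}$ and profiles $w_{j}$ with
$$
V(\bar x_{j})\geq\lambda_{j},\qquad\sum_{j}I_{V(\bar x_{j})}(w_{j})\leq\sum_{j}m(\lambda_{j}).
$$
Lemma \ref{stab}, applied to constant sequences, forces $V(\bar x_{j})=\lambda_{j}$ and $w_{j}\in S_{\lambda_{j}}$. Under $(V1)$ this means that $\bar x_{j}\in K_{j}$. Under $(V2)$ we also have $\nabla V(\bar x_{j})=0$, so $\bar x_{j}\notin\partial\Lambda_{j}$ by (b), and again $\bar x_{j}\in K_{j}$. This proves (1) and (2).
\end{proof}

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}\label{S7}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cS$ be the finite set of profiles, and let $\cO$ be a small neighborhood of $\{\bar x_{1},\dots,\bar x_{k}\}$. Put $v_{n}=u_{n}(\e_{n}\cdot)$, $y_{j}^{n}=x_{j}^{n}/\e_{n}$ and $a_{n}=V(\e_{n}\cdot)$. For large $n$ we have $v_{n}\in\cN(y^{n})$, and $P_{\e_{n}}(v_{n})=0$ by Lemma \ref{stat}. Assertion (1) follows from Lemma \ref{comp}(ii) and \eqref{Poh}.

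For (2), assume that $\bar x=0$. Let $H=D^{2}V(0)$, $\cB=\{j:\bar x_{j}=0\}$ and $r_{n}=\max_{j\in\cB}|y_{j}^{n}|$. Then $r_{n}\to\infty$ and $\e_{n}r_{n}\to0$. Hence $|y_{j}^{n}|/r_{n}\to\infty$ for $j\notin\cB$. Moreover $\nabla a_{n}(0)=0$ and
\begin{equation}\label{hess}
D^{2}a_{n}=\e_{n}^{2}(H+o(1))\quad\mbox{uniformly in }B_{3r_{n}}.
\end{equation}

Apply Lemma \ref{force}(ii) to $\cB$, with a basis of eigenvectors of $H$. If $\mu$ is the eigenvalue of the resulting vector $e$, then
$$
0>\partial_{e}a_{n}(p)-\partial_{e}a_{n}(p')=\e_{n}^{2}\bigl(\mu\,e\cdot(p-p')+o(d)\bigr),\qquad e\cdot(p-p')\geq cd .
$$
For large $n$ this forces $\mu<0$. So $0$ is not a local minimum.

Next we bound $r_{n}$. Choose $j_{0}\in\cB$ with $|y_{j_{0}}^{n}|=r_{n}$, let $e=Hy_{j_{0}}^{n}/|Hy_{j_{0}}^{n}|$, and let $\kappa>0$ be small. Among the $k$ annuli
$$
\{h\kappa r_{n}\leq|x-y_{j_{0}}^{n}|<(h+1)\kappa r_{n}\},\qquad h=1,\dots,k,
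$$
one contains no point $y_{j}^{n}$. Let $\cA$ index the points that it encloses, and let $R=\kappa r_{n}/12$. If $\kappa$ is small in terms of $H$ and $k$, then \eqref{hess} gives $\partial_{e}a_{n}\geq c\,\e_{n}^{2}r_{n}$ in $D_{6R}^{\cA}$. Lemma \ref{force}(i) yields $\e_{n}^{2}r_{n}\leq Cr_{n}^{-N-2s-1}$, that is,
\begin{equation}\label{rn}
r_{n}\leq C\e_{n}^{-2/(N+2s+2)}.
\end{equation}

Finally, let $\sigma_{n}$ be the least distance between two of the points $y_{j}^{n}$ with $j\in\cB$. Every subsequence has a further subsequence along which this distance is attained by a fixed pair $(i_{0},i_{1})$, and all ratios $|y_{j}^{n}-y_{i_{0}}^{n}|/\sigma_{n}$ converge in $[0,\infty]$. Lemma \ref{force}(ii) applies to the set of indices with finite limit, for which $d=O(\sigma_{n})$. It gives $p\in B_{3r_{n}}$ with
$$
c\,\sigma_{n}^{-N-2s-1}\leq|\nabla a_{n}(p)|\leq C\e_{n}^{2}r_{n}.
$$
By \eqref{rn}, no subsequence of $\sigma_{n}\e_{n}^{2/(N+2s+2)}$ can tend to zero. Multiplying the bounds for $r_{n}$ and $\sigma_{n}$ by $\e_{n}$ completes the proof.
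\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The conditions are necessary by Theorem \ref{T2}. Conversely, Remark \ref{examples} gives arbitrarily small sets $\Lambda_{i}$ such that $(\Lambda_{i},V(p_{i}))$ satisfies $(V2)$, with $K_{i}=\{p_{i}\}$ and degree equal to the Morse index of $p_{i}$. This index is positive unless $p_{i}$ is a local minimum. Apply Theorem \ref{T1} with the $i$-th pair listed $k_{i}$ times.
\end{proof}

\begin{remark}\label{sharp}
Condition (a) cannot be omitted from $(V2)$. For $x=(x_{1},x')$ let
$$
V(x)=3+\arctan(x_{1}^{3})+\frac{|x'|^{2}}{1+|x'|^{2}} .
$$
The origin is the only critical point, so (b) and (c) hold for a suitable neighborhood of it. Assume $(R)$, and let $v$ be a critical point of $J_{\e}$. Use Lemma \ref{stat} with $X=e_{1}\chi(\cdot/R)$, where $\chi\in C_{c}^{\infty}$ equals $1$ near $0$, and let $R\to\infty$. We get $\int\partial_{1}V(\e x)\,v^{2}=0$. Since $\partial_{1}V>0$ almost everywhere, \eqref{P} has no positive solution for any $\e>0$.
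\end{remark}

\end{document}
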